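\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\AV}{\mathcal A^{\rm V}}
\newcommand{\CV}{\mathcal C_{\rm V}}

\title{Optimal thermodynamic--kinetic uncertainty relation with hidden states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dissipation and the frequency of jumps together limit how precise a current can be.
The thermodynamic--kinetic uncertainty relation expresses this limit through the entropy production and the total dynamical activity, but it loses its kinetic content when fast hidden transitions make the activity large.
Here we show that, in a stationary Markov jump process, the activity can be replaced by the number of steps observed between an arbitrary set of resolved states.
The only further input is the probability of that set.
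The resulting bound is explicit and holds at finite times for every hidden network.
Its time-extensive part is optimal for all values of its three arguments.
It returns the original stationary relation when all states are resolved.
It can be smaller than that relation, and than the pseudo--entropy production and clock bounds, by an arbitrarily large factor.
The proof rests on a star--mesh inequality for an obstacle problem on the network, which also bounds the precision of first-passage times.
\end{abstract}

\section{Introduction}

How precisely a small system can transport matter or keep time is limited by what it dissipates and by how often it jumps.
The thermodynamic uncertainty relation (TUR) bounds the precision of a current by half the entropy production \cite{Barato,Gingrich,Horowitz}, and the kinetic uncertainty relation (KUR) bounds it by the dynamical activity \cite{Garrahan,Terlizzi}.
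Vo, Van Vu and Hasegawa merged the two into a thermodynamic--kinetic uncertainty relation (TKUR) that is stronger than both \cite{Vo}.
A biased random walk saturates it, so no better bound can be written with these two quantities alone \cite{Vo,Nishiyama}.

The activity, however, depends on the level of description.
A molecular motor dwells in a few long-lived states and passes quickly through many intermediate ones.
Including the intermediates can raise the activity without limit while leaving the dissipation and the current statistics almost unchanged.
The TKUR then collapses to the TUR, although the motor still moves in discrete steps.
The pseudo--entropy production bound \cite{Shiraishi}, its recent optimization over hidden currents \cite{vdMeer}, and the versions that remove the variance due to the initial state \cite{Aslyamov,VanVu} share this defect.
The clock uncertainty relation \cite{Prech,Macieszczak} also becomes uninformative, because rapid recrossings shorten the mean residual time.

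Another line of work starts from partial observations.
It includes TURs for semi-Markov processes \cite{Ertel} and excursions \cite{Fiusa}, kinetic and clock relations for non-Markovian records \cite{Zheng}, and dissipation bounds optimized over hidden networks \cite{Skinner,Pietzonka,Buschmann}.
For a single current, the bound of Ref.~\cite{Buschmann} is again the TUR.
Decimation and milestoning show how to remove hidden states in a thermodynamically consistent way \cite{Teza,Schwarz}.
To our knowledge, none of these results determines how precise a current can be at given dissipation and given observed activity.

In this paper, we answer that question for stationary Markov jump processes.
We choose any set of resolved states and count only the passages that lead to a different resolved state or change the current.
This count, the entropy production, and the probability of the resolved set bound the precision.
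No separation of time scales is assumed, and the hidden part may contain driven cycles.
We also construct networks that approach the bound for all parameter values, and we derive a version for first-passage times.
Unlike Ref.~\cite{Vo}, we do not treat time-dependent protocols.

\section{Setup}

Consider an irreducible Markov jump process on finitely many states, in its stationary distribution $p$.
Every transition $e:m\to n$ has a reverse $\bar e$.
We write $q_e=p_mR_{nm}>0$ for its flux, where $R_{nm}$ is the rate, and set
\begin{equation}
j_e=q_e-q_{\bar e},\qquad a_e=q_e+q_{\bar e},\qquad F_e=\ln(q_e/q_{\bar e}).
\end{equation}
The symbol $\sum_{[e]}$ denotes a sum over pairs $\{e,\bar e\}$.
In a time $\tau$, the entropy production is $\Sigma_\tau=\tau\sum_{[e]}j_eF_e$ and the activity is $\mathcal A_\tau=\tau\sum_{[e]}a_e$.
A current $\mathcal J$ adds an increment $d_e=-d_{\bar e}$ at each jump, and its precision is $\mathcal P=\E[\mathcal J]^2/\Var[\mathcal J]$.
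With $f$ the inverse of $x\tanh x$ on $x\ge0$, the TKUR of Ref.~\cite{Vo} reads
\begin{equation}
\mathcal P\le\mathcal A_\tau\tanh^2 f\!\left(\frac{\Sigma_\tau}{2\mathcal A_\tau}\right).
\label{old}
\end{equation}

Now fix a nonempty set V of \emph{resolved} states, with probability $\pi=\sum_{n\in\rm V}p_n$, and call the remaining states \emph{hidden}.
Let $g_n$ be the total flux out of state $n$, which equals the total flux into it.
To a path $\gamma=e_1\cdots e_L$ whose interior states $n_1,\dots,n_{L-1}$ are hidden, we assign
\begin{equation}
q_\gamma=\frac{q_{e_1}\cdots q_{e_L}}{g_{n_1}\cdots g_{n_{L-1}}},\qquad d_\gamma=\sum_i d_{e_i}.
\end{equation}
We define $j_\gamma$, $a_\gamma$ and $F_\gamma$ from $q_\gamma$ and $q_{\bar\gamma}$ as for single transitions, so that $F_\gamma=\sum_iF_{e_i}$.

If both ends of $\gamma$ are resolved, we call it an \emph{excursion}, and $q_\gamma$ is the rate at which it occurs.
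Each jump belongs to exactly one excursion.
Hence, as in exact decimation \cite{Teza},
\begin{equation}
\Sigma_\tau=\tau\sum_{[\gamma]\ \rm excursions}j_\gamma F_\gamma ,
\label{EP}
\end{equation}
and every term is nonnegative.
An excursion is a \emph{step} if its two ends differ or if $d_\gamma\ne0$.
The \emph{step activity} is the mean number of steps,
\begin{equation}
\AV_\tau=\tau\sum_{[\gamma]\ \rm steps}a_\gamma\le\mathcal A_\tau .
\end{equation}
Failed attempts and futile cycles that return to the same resolved state are not counted, and a step counts once however many jumps it contains.
We assume $\Sigma_\tau>0$ and $\AV_\tau>0$, since otherwise the mean current vanishes.

\section{Decimated thermodynamic--kinetic uncertainty relation}

We begin with the Cram\'er--Rao method \cite{Hasegawa,Dechant}, allowing both the populations and the hidden currents to vary.
Call an antisymmetric edge function $Z$ a \emph{null flow} if it has zero divergence at every state and $\sum_{[e]}Z_ed_e=0$.
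For any null flow $Z$ and any function $w$ of the state, with mean $\bar w=\sum_np_nw_n$, Appendix~\ref{appA} shows that
\begin{equation}
\bar w^2\,\mathcal P\le\tau Q(w,Z)+\Var_p[w],\qquad
Q=\sum_{[e:m\to n]}\frac{(q_ew_m-q_{\bar e}w_n-Z_e)^2}{a_e}.
\label{CR}
\end{equation}
Variational bounds of this type are known.
With $w=1$, Eq.~\eqref{CR} gives the bounds of Refs.~\cite{Shiraishi,vdMeer}, and with $w_n=p_n/g_n$ and $Z=0$ it gives the clock relation at long times.
The difficulty is to control $Q$ without knowing the hidden network, while keeping $w$ bounded below there so that $\bar w$ stays large.

To do so, fix $0\le c\le W$ and regard each transition as a continuous wire.
Let $\kappa_e=j_e/F_e$, with $\kappa_e=q_e$ if $F_e=0$, and define the cost
\begin{equation}
U_e(w_m,w_n,Z_e)=\min_u\frac{\kappa_e}{2}\int_0^1\left[\left(F_eu-\frac{Z_e}{\kappa_e}\right)^2+u'^2\right]dx .
\label{U}
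\end{equation}
The minimum runs over $H^1$ profiles with $u(0)=w_m$, $u(1)=w_n$ and $c\le u\le W$, so this is an obstacle problem.
The same formula defines $U_\gamma$ for a path.
The main technical result is that the whole network costs no more than its steps would as separate wires.

\medskip\noindent\textbf{Decimation inequality.}
\emph{Given values $w_n\in[c,W]$ on {\rm V} and $\epsilon>0$, there are values $w_n\in[c,W]$ on the hidden states and a null flow $Z$ such that}
\begin{equation}
Q(w,Z)\le\sum_{[\gamma:m\to n]\ \rm steps}U_\gamma(w_m,w_n,0)+\epsilon .
\label{dec}
\end{equation}
The proof occupies Appendices~\ref{appA}--\ref{appD}.

We apply this with $c=1$, $W=\cosh\ell$ for some $\ell\ge0$, and $w=W$ on V.
In the variable $\xi=|F_\gamma|x$, the cost of a step is $\frac12|j_\gamma|\int_0^{|F_\gamma|}(u^2+u_\xi^2)\,d\xi$.
If $|F_\gamma|\ge2\ell$, take $u=\cosh(\ell-\delta)$ at distance $\delta\le\ell$ from the nearer end, and $u=1$ elsewhere.
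This gives
\begin{equation}
U_\gamma(W,W,0)\le\tfrac12|j_\gamma|\left(|F_\gamma|+\sinh2\ell-2\ell\right).
\label{wire}
\end{equation}
If $|F_\gamma|<2\ell$, the profile $W\cosh(\xi-|F_\gamma|/2)/\cosh(F_\gamma/2)$ is admissible and costs $|j_\gamma|W^2\tanh(|F_\gamma|/2)$.
This concave function of $|F_\gamma|$ has the right-hand side of Eq.~\eqref{wire} as its tangent at $2\ell$, so Eq.~\eqref{wire} holds in this case too.

Next, put $\Phi=\tau\sum_{[\gamma]\,\rm steps}|j_\gamma|$ and
\begin{equation}
y=f\!\left(\frac{\Sigma_\tau}{2\AV_\tau}\right),\qquad h_\ell=1-\pi+\pi\cosh\ell .
\end{equation}
Since $F_\gamma=2\artanh(j_\gamma/a_\gamma)$ and $t\artanh t$ is convex, Eq.~\eqref{EP} implies $\Sigma_\tau\ge2\Phi\artanh(\Phi/\AV_\tau)$.
Equivalently, $\Phi\le\AV_\tau\tanh y$.
Summing Eq.~\eqref{wire} and using $\Sigma_\tau=2\AV_\tau y\tanh y$, we find
\begin{equation}
\tau\sum_{[\gamma]\ \rm steps}U_\gamma\le\AV_\tau\tanh y\,(y-\ell+\sinh\ell\cosh\ell).
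\label{sum}
\end{equation}

The constraints on $w$ give $\bar w\ge h_\ell$ and $\sum_np_nw_n^2\le W\bar w$.
Therefore $\Var_p[w]/\bar w^2\le W/h_\ell-1\le(1-\pi)/\pi$.
Combining Eqs.~\eqref{CR}, \eqref{dec} and \eqref{sum} and letting $\epsilon\to0$ yields
\begin{equation}
\mathcal P\le\AV_\tau\tanh y\,\frac{y-\ell+\sinh\ell\cosh\ell}{h_\ell^2}+\frac{1-\pi}{\pi}
\qquad\text{for all }\ell\ge0 .
\label{family}
\end{equation}
The $\ell$-derivative of the first term has the sign of $(1-\pi)\sinh\ell-\pi(y-\ell)$ for $\ell>0$.
The best choice is thus the unique root $\ell\in(0,y]$ of
\begin{equation}
(1-\pi)\sinh\ell=\pi(y-\ell).
\label{ell}
\end{equation}
At this root, $y-\ell+\sinh\ell\cosh\ell=h_\ell\sinh\ell/\pi$.
We arrive at the \emph{decimated TKUR}, our main result: for every current, every resolved set and every $\tau>0$,
\begin{equation}
\boxed{\ \frac{\E[\mathcal J]^2}{\Var[\mathcal J]}\le\CV+\frac{1-\pi}{\pi},\qquad
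\CV=\AV_\tau\,\frac{\tanh y\,\sinh\ell}{\pi\,(1-\pi+\pi\cosh\ell)} .\ }
\label{main}
\end{equation}
Here $\CV$ grows linearly with $\tau$, while the last term is constant.
The bound has four consequences.

First, it contains Eq.~\eqref{old}.
If all states are resolved, then $\pi=1$, $\ell=y$ and $\AV_\tau=\mathcal A_\tau$, and the two inequalities coincide at every $\tau$.
The best choice of V is therefore never weaker than the TKUR.
For any V, comparison with $\ell=0$ in Eq.~\eqref{family}, together with $h_\ell\ge\pi\cosh\ell$, gives
\begin{equation}
\CV<\frac{\Sigma_\tau}{2},\qquad \CV\le\frac{\AV_\tau\tanh^2y}{\pi^2}.
\label{simple}
\end{equation}
Thus a finite step activity and a positive resolved probability always improve the long-time TUR, however large the total activity is.

Second, the gain over earlier bounds is unlimited.
Take a ring with net current $j$ and three resolved states, and join neighbouring resolved states by $r$ edges of affinity $2y/r$ each.
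Any value of $\pi$ can be realized by choosing the lifetimes.
Then $\Sigma_\tau=6j\tau y$ and $\AV_\tau=3j\tau\coth y$, independently of $r$.
Equation~\eqref{old} and the bounds of Refs.~\cite{Shiraishi,vdMeer} all equal $3j\tau r\tanh(y/r)$, which tends to the TUR value $3j\tau y$ as $r\to\infty$.
The corrections of Refs.~\cite{Aslyamov,VanVu} do not affect long times.
The KUR and clock bounds are at least $j\tau\coth(y/r)$ and diverge.
By contrast, $\CV\le3j\tau\tanh y/\pi^2$, which is smaller by a factor of at least $\pi^2y/\tanh y$.
For $\pi=0.9$ and a dissipation of $20\,k_{\rm B}T$ per net step, this factor exceeds eight.

Third, the bound can be used for inference.
An observer who recognizes the resolved states and reads the current there can measure $\pi$, $\AV_\tau$ and the long-time precision.
Equation~\eqref{family} shows that $\CV$ increases with $\Sigma_\tau$, so Eq.~\eqref{main} can be inverted into a lower bound on dissipation.
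The total activity required by Eq.~\eqref{old} is not available to this observer.

Fourth, a finite-time correction is unavoidable.
In the ring above, the current with equal increments on all edges has $\mathcal P/\tau\to3jr\tanh(y/r)$ as $\tau\to0$.
This exceeds $\CV/\tau$ for large $r$.

\section{Optimality of the bound}

We now show that $\CV$ cannot be lowered for any $\Sigma_\tau>0$, $\AV_\tau>0$ and $0<\pi\le1$.
For $\pi=1$, the biased random walk attains it \cite{Vo}.
For $\pi<1$, we construct a current with the same drift in every state, a property familiar from optimal clocks and hyperaccurate currents \cite{Prech,Busiello,VanVu}.

Compute $y$ and $\ell$ from the prescribed data, and put $j=\AV_\tau\tanh y/(3\tau)$ and $\delta=2(y-\ell)/r$ for an integer $r\ge1$.
Form a ring with three resolved states.
From each resolved state to the next, place $r+2$ edges with the affinities and increments
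\begin{equation}
F_e=\ell,\ \underbrace{\delta,\dots,\delta}_{r},\ \ell,\qquad
d_e=e^\ell-1,\ \underbrace{\delta,\dots,\delta}_{r},\ 1-e^{-\ell}.
\end{equation}
Give each edge the fluxes $q_e=j/(1-e^{-F_e})$ and $q_{\bar e}=j/(e^{F_e}-1)$.
Steps between neighbouring resolved states then have net rate $j$ and affinity $2y$.
The entropy production and step activity thus take their prescribed values.

Let $b_m$ be the sum of $q_ed_e$ over the transitions leaving $m$.
A resolved state has $b_m=2j\sinh\ell$.
Along each link, the $r+1$ hidden states have
\begin{equation}
b_m=j\left(\frac{\delta}{1-e^{-\delta}}-1\right),\ \ j\delta,\ \dots,\ j\delta,\ \ j\left(1-\frac{\delta}{e^{\delta}-1}\right).
\end{equation}
These values are positive and add up to $2j(y-\ell)$.
By Eq.~\eqref{ell}, the total over the ring is $b=6j\sinh\ell/\pi$.
Choose $p_m=b_m/b$ and the rates $R_{nm}=q_e/p_m$.
Then $p$ is stationary and the resolved set has probability $\pi$.

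The drift of $\mathcal J$ equals $b$ in every state, so $\mathcal J-bt$ is a martingale.
Hence $\E[\mathcal J]=b\tau$ and
\begin{equation}
\Var[\mathcal J]=\tau\sum_{[e]}a_ed_e^2
=12j\tau\left[\sinh\ell\cosh\ell+(y-\ell)\,\frac\delta2\coth\frac\delta2\right].
\end{equation}
As $r\to\infty$, the bracket tends to $h_\ell\sinh\ell/\pi$, and therefore $\mathcal P\to\CV$ at every $\tau$.
Together with Eq.~\eqref{main}, this identifies $\CV/\tau$ as the exact supremum of the long-time precision rate over all networks and currents with the given three parameters.

The optimal device spends an affinity $\ell$ to enter each resolved state and another $\ell$ to leave it.
It uses the remainder to drive a diffusive timer in between.
For $\pi<1$, the tangent inequality used for Eq.~\eqref{wire} and $h_\ell<\cosh\ell$ give $\CV>\AV_\tau\tanh^2y$.
Simply replacing $\mathcal A_\tau$ by $\AV_\tau$ in Eq.~\eqref{old} would therefore be false.

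\section{Decimated TKUR for first-passage times}

The proof of the decimation inequality needs flux balance only at the hidden states, so it also applies to absorption problems \cite{Vo,Pal}.
Let the transient states form a connected bidirectional network with constant rates, and let $\mathcal T$ be the time to reach an absorbing state X.
Choose V to contain all possible initial states and all states with a transition to X.

Let $T_m$ be the mean time spent in $m$, and let $q_e=T_mR_{nm}$ now be the mean number of jumps along $e$.
Set $d=0$, so that $\AV$ is the mean number of passages between different resolved states.
Define $\Sigma=\sum_{[e]}j_eF_e$ over the transient edges, $\pi=\sum_{m\in\rm V}T_m/\E[\mathcal T]$ and $y=f(\Sigma/2\AV)$, assuming $\Sigma,\AV>0$.

The mean passage times $\phi_m$, with $\phi_{\rm X}=0$, satisfy $\sum_nR_{nm}(\phi_m-\phi_n)=1$.
The process $t+\phi_{n(t)}$ is thus a martingale up to absorption, and
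\begin{equation}
\Var[\mathcal T]\ge\sum_{[e]}a_e(\phi_m-\phi_n)^2+\sum_mq_{{\rm X}m}\phi_m^2,
\end{equation}
where $q_{{\rm X}m}=T_mR_{{\rm X}m}$ sums to one.
Multiply the equation for $\phi_m$ by $T_mw_m$ and sum over $m$.
For $w=W$ on V and any divergence-free $Z$, this gives
\begin{equation}
\sum_mT_mw_m=\sum_{[e]}(q_ew_m-q_{\bar e}w_n-Z_e)(\phi_m-\phi_n)+W\sum_mq_{{\rm X}m}\phi_m .
\end{equation}
By the Cauchy--Schwarz inequality, $(\sum_mT_mw_m)^2\le(Q+W^2)\Var[\mathcal T]$.
Equations~\eqref{dec} and \eqref{sum} then yield
\begin{equation}
\frac{\E[\mathcal T]^2}{\Var[\mathcal T]}\le\inf_{\ell\ge0}
\frac{\cosh^2\ell+\AV\tanh y\,(y-\ell+\sinh\ell\cosh\ell)}{(1-\pi+\pi\cosh\ell)^2}.
\label{FPT}
\end{equation}
The choice $\ell=y$ gives the simpler bound $(1+\AV\tanh^2y)/\pi^2$.
By the log-sum inequality, $\Sigma$ does not exceed the time-integrated entropy production of the bidirectional transitions.
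With all transient states resolved, Eq.~\eqref{FPT} therefore implies the first-passage relation of Ref.~\cite{Vo}.
With fewer resolved states, it remains informative when the total number of jumps diverges.

\section{Concluding perspective}

The kinetic limit on precision survives the presence of hidden transitions.
It is set by the number of observed steps and by the fraction of time spent in resolved states, and Eq.~\eqref{main} gives its optimal combination with dissipation.
No branching or driven cycle in the hidden network can outperform a ring of diffusive links with the same three parameters.
Whether a similar bound holds under time-dependent driving remains open, because our elimination of hidden states relies on their fluxes being balanced.

\appendix

\section{Cram\'er--Rao inequality and the wire cost}\label{appA}

For $e:m\to n$, let $t_e=(q_ew_m-q_{\bar e}w_n-Z_e)/a_e$, which is antisymmetric.
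Multiply the rate of $e$ by $1+\theta t_e$ and the initial probability $p_m$ by $1+\theta(\bar w-w_m)$.
To first order in $\theta$, the net current on $e$ changes by
\begin{equation}
a_et_e+q_e(\bar w-w_m)-q_{\bar e}(\bar w-w_n)=\bar wj_e-Z_e .
\end{equation}
This has zero divergence, so the perturbed distribution is stationary to first order.
Since $Z$ is null, $\partial_\theta\E[\mathcal J]=\bar w\,\E[\mathcal J]$.
The Fisher information of the trajectory at $\theta=0$ is $\Var_p[w]+\tau\sum_{[e]}a_et_e^2$, and Eq.~\eqref{CR} follows.

Solving $v''=v$ shows that, on an interval of length $\lambda$,
\begin{equation}
\frac12\int(v^2+v'^2)\ge\tanh\frac\lambda2\;\hat v^2+\frac14\coth\frac\lambda2\;(\Delta v)^2,
\label{free}
\end{equation}
where $\hat v$ is the mean of the two end values and $\Delta v$ is the right value minus the left.
Apply this to $v=u-Z_e/j_e$ with $\lambda=|F_e|$, and use $\tanh(F_e/2)=j_e/a_e$.
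The result is
\begin{equation}
U_e\ge\frac{(j_e\hat w-Z_e)^2}{a_e}+\frac{a_e}4(\Delta w)^2 ,
\end{equation}
which extends to $F_e=0$ by continuity.

The numerator in $Q$ is $(j_e\hat w-Z_e-a_e\Delta w/2)^2$.
Its cross term contributes $\sum_{[e]}[Z_e\Delta w-\frac12j_e\Delta(w^2)]$ to $Q$, and this vanishes because $Z$ and $j$ have zero divergence.
In the absorption problem, the divergence of $j$ is supported on V and sums to zero, while $w$ is constant on V, so the same conclusion holds.
Thus
\begin{equation}
Q(w,Z)\le\sum_{[e]}U_e(w_m,w_n,Z_e).
\label{QU}
\end{equation}

We also record three properties that follow directly from Eq.~\eqref{U}.
The cost $U_e$ is continuous in the fluxes, convex in $(w_m,w_n,Z_e)$, and homogeneous of degree one in $(q_e,q_{\bar e},Z_e)$.

\section{Star--mesh inequality}\label{appB}

We adapt the star--mesh transformation of electrical networks to the cost $U$.
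Let $o$ be a hidden state without loops, with total outgoing flux $g$.
Label its edges $k=1,\dots,r$ and orient them outward.
They have affinities $\xi_k$, net fluxes $j_k$ with $\sum_kj_k=0$, and fixed values $w_k\in[c,W]$ at their far ends.

Eliminating $o$ creates edges $k\to l$ with fluxes $q_{kl}=q_{\bar k}q_l/g$ and affinities $\xi_l-\xi_k$.
Their net fluxes satisfy $\sum_kj_{kl}=j_l$.
Given any antisymmetric $Z_{kl}$, put $Z_l=\sum_kZ_{kl}$.
We claim that
\begin{equation}
\min_{w_o\in[c,W]}\sum_kU_k(w_o,w_k,Z_k)\le\sum_{k<l}U_{kl}(w_k,w_l,Z_{kl}).
\label{star}
\end{equation}
For $r=1$, both sides vanish.
For $r\ge2$, continuity allows us to assume that the $\xi_k$ are nonzero and distinct, and we order them increasingly.
Then, for $k<l$,
\begin{equation}
j_{kl}=\frac{j_kj_l}{2g}\left(\coth\frac{\xi_k}2-\coth\frac{\xi_l}2\right)>0 .
\label{jkl}
\end{equation}

\paragraph{Optimality conditions.}
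Parametrize arm $k$ by $\xi$ between $0$ and $\xi_k$, and edge $kl$ by $\xi\in[\xi_k,\xi_l]$.
Primes now denote $\xi$-derivatives.
With $z_k=Z_k/j_k$, arm $k$ costs $\frac12j_k\int_0^{\xi_k}[(u-z_k)^2+u'^2]\,d\xi$, and the mesh edges have costs of the same form.
Let $u_k$ be the profiles that minimize the left-hand side of Eq.~\eqref{star}, and set
\begin{equation}
X_k(\xi)=\int_0^\xi(u_k-z_k),\qquad \mu_k=X_k'-u_k''.
\end{equation}
The solution of a one-dimensional obstacle problem with constant obstacles has a bounded second derivative \cite{KS}.
Its variational inequality reads
\begin{equation}
\mu_k\,(v-u_k)\ge0\quad\text{almost everywhere, for all }v\in[c,W].
\label{VI}
\end{equation}

At the centre,
\begin{equation}
\sum_kj_kX_k'(0)=0,\qquad\sum_kj_ku_k'(0)=0 .
\label{centre}
\end{equation}
The first identity follows from $\sum_kj_k=\sum_kZ_k=0$.
The second is stationarity in $w_o$ if $c<w_o<W$.
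If $w_o=c<W$, optimality gives $\sum_kj_ku_k'(0)\le0$, while $u_k\ge c$ makes every term nonnegative, so the sum again vanishes.
The case $w_o=W$ is analogous, and $c=W$ is immediate.

\paragraph{Reduction to pairs.}
Let $\Lambda(X,u)=uX'-\frac12X'^2+\frac12u'^2$.
For any function $X$,
\begin{equation}
\tfrac12[(u-z)^2+u'^2]\ge\Lambda(X,u)-zX',
\end{equation}
with equality if $X'=u-z$.
Hence $U_k=j_kI_k-Z_kX_k(\xi_k)$, where $I_k=\int_0^{\xi_k}\Lambda(X_k,u_k)$.

Let $u_{kl}$ be the minimizing profile on edge $kl$.
Let $X_{kl}$ be any function with end values $X_k(\xi_k)$ and $X_l(\xi_l)$, and put $I_{kl}=\int_{\xi_k}^{\xi_l}\Lambda(X_{kl},u_{kl})$.
Then $U_{kl}\ge j_{kl}I_{kl}-Z_{kl}[X_l(\xi_l)-X_k(\xi_k)]$.
The $Z$ terms cancel on summation, leaving
\begin{equation}
\sum_{k<l}U_{kl}-\sum_kU_k\ge\sum_{k<l}j_{kl}D_{kl},\qquad D_{kl}=I_{kl}+I_k-I_l .
\end{equation}
We will choose $X_{kl}$ so that
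\begin{equation}
j_{kl}D_{kl}\ge\frac{j_kj_l}{2g}\,(\beta^2-\alpha^2),\qquad
\alpha=X_l'(0)-X_k'(0),\quad\beta=u_l'(0)-u_k'(0).
\label{pair}
\end{equation}
This suffices.
Indeed, $\sum_{k<l}j_kj_l(s_k-s_l)^2=-(\sum_kj_ks_k)^2$ for any numbers $s_k$, so by Eq.~\eqref{centre} the right-hand sides of Eq.~\eqref{pair} sum to zero.

Two estimates are needed, both for integrals taken in the direction of increasing $\xi$.
First, suppose that $u_k+\omega$ takes values in $[c,W]$.
Integration by parts and Eq.~\eqref{VI} give
\begin{equation}
\int\left[\Lambda(X_k+\chi,u_k+\omega)-\Lambda(X_k,u_k)\right]\ge\Delta(z_k\chi+u_k'\omega)+\int\Lambda(\chi,\omega).
\label{E1}
\end{equation}
Second, if $\chi'-\omega$ is constant on an interval of length $\lambda$, then
\begin{equation}
\int\Lambda(\chi,\omega)\ge\frac14\coth\frac\lambda2\left[(\Delta\omega)^2-(\Delta\chi)^2\right]+\hat\omega\,\Delta\chi .
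\label{E2}
\end{equation}
To see this, put $v=\chi'$, so that $\Lambda(\chi,\omega)=\frac12(v^2+v'^2)-(\hat v-\hat\omega)v$.
Then apply Eq.~\eqref{free} and minimize over $\hat v$.

\paragraph{Opposite signs.}
Suppose $\xi_k<0<\xi_l$.
Join the two arms at $0$, and let $(\chi,\omega)$ be $(X_{kl},u_{kl})$ minus this joined profile.
Both components vanish at $\xi_k$ and $\xi_l$.
Choose $X_{kl}$ so that $\chi'-\omega$ is constant on each side of $0$, which leaves $\chi(0)$ free.
Apply Eqs.~\eqref{E1} and \eqref{E2} on both sides.
Since $z_k-z_l=\alpha$, we obtain
\begin{equation}
D_{kl}\ge\alpha\chi(0)-\beta\omega(0)+\frac K4\left[\omega(0)^2-\chi(0)^2\right],\qquad
K=\coth\frac{\xi_l}2-\coth\frac{\xi_k}2 .
\end{equation}
Taking $\chi(0)=2\alpha/K$ gives $D_{kl}\ge(\alpha^2-\beta^2)/K$.
By Eq.~\eqref{jkl}, this is Eq.~\eqref{pair}.

\paragraph{Equal signs.}
Suppose $0<\xi_k<\xi_l$; the negative case follows by reversing the signs of $\xi$, $X$, $j$ and $Z$.
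Join arm $k$ to edge $kl$, and let $(\chi,\omega)$ be this joined profile minus that of arm $l$.
Both components vanish at $0$ and $\xi_l$.
The function $\chi'-\omega$ is constant on $[0,\xi_k]$, and we choose $X_{kl}$ to make it constant on $[\xi_k,\xi_l]$ as well.
Equations~\eqref{E1} and \eqref{E2} give
\begin{equation}
D_{kl}\ge\frac14\left(\coth\frac{\xi_k}2+\coth\frac{\xi_l-\xi_k}2\right)\left[\omega(\xi_k)^2-\chi(\xi_k)^2\right].
\end{equation}
Multiplying by Eq.~\eqref{jkl}, we find
\begin{equation}
j_{kl}D_{kl}\ge\frac{j_kj_l}{2g}\,\frac{\omega(\xi_k)^2-\chi(\xi_k)^2}{4\sinh^2(\xi_k/2)} .
\end{equation}
On $[0,\xi_k]$ we have $\chi''=\omega'$ and $\chi'-\omega''=\mu_k-\mu_l$.
Moreover, Eq.~\eqref{VI} implies $(\mu_k-\mu_l)\,\omega\le0$.
By Appendix~\ref{appC}, the last fraction is then at least $\omega'(0)^2-\chi'(0)^2=\beta^2-\alpha^2$.
This proves Eq.~\eqref{pair} and hence Eq.~\eqref{star}.

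\section{Comparison of two optimal profiles}\label{appC}

Let $\chi$ and $\omega$ have bounded second derivatives on $[0,\xi]$ and vanish at $0$.
Suppose that $\chi''=\omega'$ and that $\mu=\chi'-\omega''$ satisfies $\mu\omega\le0$.
We show that
\begin{equation}
\frac{\chi(x)^2-\omega(x)^2}{4\sinh^2(x/2)}\le\chi'(0)^2-\omega'(0)^2,\qquad0<x\le\xi .
\label{comp}
\end{equation}

The functions $\eta=\chi-\omega$ and $\zeta=\chi+\omega$ obey $\eta''+\eta'=\mu$ and $\zeta''-\zeta'=-\mu$.
With $s=e^x-1$, define
\begin{equation}
\varphi=\frac{\eta}{1-e^{-x}},\quad\psi=\frac\zeta s,\quad
M=s\eta'-\eta,\quad\tilde M=\zeta-(1-e^{-x})\zeta' .
\end{equation}
The left-hand side of Eq.~\eqref{comp} is $\varphi\psi$, and the right-hand side is its limit as $x\to0$.
Differentiation gives
\begin{equation}
M'=s\mu,\quad\tilde M'=(1-e^{-x})\mu,\quad
\varphi'=\frac{e^xM}{s^2},\quad\psi'=-\frac{e^x\tilde M}{s^2}.
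\end{equation}
Thus $(\varphi\psi)'=e^x\Theta/s^2$, where $\Theta=M\psi-\tilde M\varphi$.

Put $Y=(e^x\tilde M-M)/s$.
Then $\Theta'=2\mu\omega-2e^xM\tilde M/s^2$ and $Y'=e^x(M-\tilde M)/s^2$, so
\begin{equation}
(\Theta+Y^2)'=2\mu\omega-\frac{2e^x}{s^3}\left[(M-\tilde M)^2+s\tilde M^2\right]\le0 .
\end{equation}
Since $M$ and $\tilde M$ are $O(x^2)$, both $\Theta$ and $Y$ vanish as $x\to0$.
Hence $\Theta\le0$ and $\varphi\psi$ is nonincreasing, which proves Eq.~\eqref{comp}.

\section{Elimination of all hidden states}\label{appD}

Eliminating states one at a time creates loops, to which Eq.~\eqref{star} does not apply.
We therefore remove half of the hidden visits at each stage.
In this appendix, networks may have parallel edges and loops.
A loop may be its own reverse, in which case it has $F=d=Z=0$ and zero cost.

Fix the values of $w$ on V.
For a network $G$, let $\mathcal E(G)$ be the infimum of $\sum_{[e]}U_e$ over hidden values in $[c,W]$ and null flows.
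For $N\ge1$, let $G_N$ be the network whose edges are the paths $\gamma$ of length $L\le N$ with hidden interior.
They carry increments $d_\gamma$ and fluxes $\rho\,q_\gamma$, where
\begin{equation}
\rho=\begin{cases}
1-(L-1)/N&\text{if both ends are resolved},\\
1/N&\text{if exactly one end is hidden},\\
1/N&\text{if both ends are hidden and }L=N.
\end{cases}
\end{equation}
Shorter paths between hidden states are omitted.
Then $G_1$ is the original network, and a hidden state $m$ of $G_N$ has incoming and outgoing flux $g_m/N$.
We claim that $\mathcal E(G_N)\le\mathcal E(G_{2N})$.

Split each hidden state $m$ of $G_N$ into two copies $m^0$ and $m^1$.
Replace each edge with a hidden end by two edges of half the flux.
An edge between V and $m$ goes to both copies, and an edge $m\to n$ between hidden states becomes $m^0\to n^1$ and $m^1\to n^0$.
Given $(w,Z)$ on the split network, average $w$ over the two copies and add the two values of $Z$.
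This gives an admissible pair on $G_N$, whose cost is no larger by convexity and homogeneity.

The states $m^1$ have no loops and are not adjacent to one another, so we can eliminate each of them by Eq.~\eqref{star}.
Routing $Z_{kl}$ through the centre preserves all divergences.
It also preserves $\sum Z_ed_e$, because increments add along paths.
Hence elimination cannot lower $\mathcal E$.

After parallel copies of the same path are merged, the resulting network is $G_{2N}$.
To check this, note that a concatenation $\gamma_1\gamma_2$ through $m^1$ receives the flux $q_{\gamma_1\gamma_2}/2N$.
This gives the stated weights for paths with a hidden end.
An excursion of length $L\le2N$ receives the weight
\begin{equation}
\frac{2\max(N-L+1,0)+\#\{(L_1,L_2):L_1+L_2=L,\ 1\le L_i\le N\}}{2N}=1-\frac{L-1}{2N}.
\end{equation}
Merging cannot lower $\mathcal E$ either, since a flow on a merged edge can be shared among the copies in proportion to their fluxes.
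This proves the claim.
Splitting and elimination also preserve $\sum_{[e]}j_eF_e$, as follows from $\sum_kj_{kl}=j_l$.

Finally, we bound $\mathcal E(G_N)$ along $N=2^i$.
Set $w=W$ on the hidden states.
An excursion that is not a step is a loop at some $m\in\rm V$ with $d_\gamma=0$.
Assign it the flow $Z=\rho j_\gamma w_m$, so that the constant profile has zero cost.
Set $Z=0$ on all other edges.
This is a null flow, and each step costs at most $U_\gamma(w_m,w_n,0)$.

For an edge with a hidden end, a linear profile and $\kappa_e\le a_e/2$ give
\begin{equation}
U_e\le\tfrac12W^2j_eF_e+\tfrac14(W-c)^2a_e .
\end{equation}
The total activity of these edges is at most $2\sum_mg_m/N$, which tends to zero.
Their total entropy production also tends to zero.
Indeed, the entropy production of $G_N$ is independent of $N$, and the share carried by excursions increases to the full amount by Eq.~\eqref{EP}.
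Therefore
\begin{equation}
\mathcal E(G_1)\le\sum_{[\gamma:m\to n]\ \rm steps}U_\gamma(w_m,w_n,0).
\end{equation}
Together with Eq.~\eqref{QU}, this proves the decimation inequality~\eqref{dec}.

\end{document}
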